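\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Syl}{Syl}

\title{Finite $p$-central groups and the transfer of a power map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Gonz\'alez-S\'anchez and T.~S.~Weigel showed that, for an odd prime $p$, a finite group is $p$-nilpotent as soon as some term of its ascending central series contains all elements of order $p$ (Thm.~A). We give a short proof from first principles. Transferring a power map from a Sylow $p$-subgroup produces an explicit homomorphism from a $p$-central group to a $p$-group (Thm.~B), and the theorem follows at once. The proof uses no cohomology, no fusion, no normal complement criterion and no theorem on coprime automorphisms.
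\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
Fix a prime $p$, and write $\zeta_k(G)$ for the $k^{th}$ term of the ascending central series of a finite group $G$. As in \cite{GW}, we say that $G$ is {\it $p$-central of height $k$} if $\zeta_k(G)$ contains all elements of order $p$ of $G$, and {\it $p$-central} if this holds with $k=1$. The group $G$ is {\it $p$-nilpotent} if it has a normal subgroup of order prime to $p$ and of $p$-power index. Our subject is the first main result of \cite{GW}, the one which holds for every height (see \S\ref{ss:height}).

\begin{thmA}[Gonz\'alez-S\'anchez, Weigel]
For every odd prime $p$ and every $k\geq 1$, all finite $p$-central groups of height $k$ are $p$-nilpotent.
\end{thmA}

The proof in \cite{GW} rests on D.~Quillen's stratification theorem and on his cohomological criterion for $p$-nilpotency. Group theoretic proofs were given by J.~Gonz\'alez-S\'anchez \cite{GS} and by Y.~Guerboussa \cite[\S 3]{Gue}. Both combine two classical results. One is the normal complement theorem of Frobenius. The other says that a $p'$-automorphism of a finite $p$-group, $p$ odd, is trivial if it fixes all elements of order $p$ (see \cite[Kap.~IV, Satz~5.12]{Hup}). One may also reduce to the case $k=1$, which is a theorem of N.~It\^o (see \cite[Kap.~IV, Satz~5.5]{Hup}). Its usual proof needs the structure of minimal non-$p$-nilpotent groups, and hence again the theorem of Frobenius. Related criteria, sharper at the prime $2$, are due to I.~M.~Isaacs and G.~Navarro \cite{IN}.

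The theorem of Frobenius is itself proved by an analysis of fusion followed by an application of the transfer. We show that for Theorem~A the bare definition of the transfer is enough, provided it is applied to the right homomorphism. The outcome is explicit (see \S\ref{ss:transfer}).

\begin{thmB}
Let $G$ be a finite $p$-central group whose order is divisible by the odd prime $p$, and let $P\in\Syl_p(G)$ have exponent $pq$ and index $m$. Then $g\mapsto g^{qm}$ is a non-trivial homomorphism from $G$ to the $p$-group $\{\,z\in G\mid z^p=1\,\}$.
\end{thmB}

Theorem~A follows by applying this to the subgroup generated by the $p'$-elements. The result on $p'$-automorphisms, which was an ingredient of the earlier proofs, becomes a consequence (see Cor.~\ref{cor:aut}).

\begin{example}
\label{ex:two}
The quaternion group of order $8$ is $2$-central, but its squaring map is not a homomorphism. So Theorem~B fails for $p=2$. The group $\SL_2(3)$ shows the same for Theorem~A. Remark~\ref{rem:two} gives the appropriate substitute.
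\end{example}

The ingredients of our proof are classical. The case $G=P$ of Theorem~B (see Lemma~\ref{lemma:power}) belongs to the theory of $p$-central $p$-groups developed by N.~Blackburn, J.~Buckley and J.~G.~Thompson (see \cite{Buc}, \cite[Kap.~III, Hilfssatz~12.2]{Hup}), and the induction through a maximal subgroup used for it is a standard device. The evaluation of the transfer imitates I.~Schur's calculation for a central subgroup (see \cite[Chap.~5]{Isa}). The reduction to height $1$ occurs, with a different justification, in \cite[\S 3]{Gue}. What appears to be new is the idea of transferring the power map, and the direct proof of Theorem~A which results. All three steps are proved in full below.

\vskip12pt
{\it Notation and elementary facts.} We put $a^g=g^{-1}ag$ and $[a,g]=a^{-1}a^g$. A $p'$-element is an element of order prime to $p$. Besides the existence of Sylow subgroups we use two facts. In a finite nilpotent group, maximal subgroups are normal and elements of coprime orders commute. In any group, if $[b,a]$ is central, then
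\begin{equation}
\label{eq:class2}
(ab)^n=a^nb^n[b,a]^{n(n-1)/2}\qquad\text{for all $n\geq 1$.}
\end{equation}

\section{A power map on $p$-central $p$-groups}
\label{s:power}
The following lemma is the only place where the parity of $p$ matters.

\begin{lemma}
\label{lemma:power}
Let $P$ be a finite $p$-central $p$-group, $p$ odd, and let $q\geq 1$ be a power of $p$. If $x,y\in P$ satisfy $x^{pq}=y^{pq}=1$, then $(xy)^q=x^qy^q$.
\end{lemma}

\begin{proof}
We use induction on $|P|$, for all $q$ simultaneously, and may assume that $q>1$ and that $P$ is not cyclic. The set $Z=\{\,z\in P\mid z^p=1\,\}$ is a non-trivial central subgroup.

Let $c,g\in P$ with $c^p\in Z$. As $P$ is not cyclic, $c$ lies in a maximal subgroup $M$. This subgroup is $p$-central, and it contains $c^g$ because it is normal. The induction hypothesis for $M$, with $p$ in place of $q$, gives
\begin{equation}
\label{eq:comm}
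[c,g]^p=(c^{-1}c^g)^p=c^{-p}(c^p)^g=1.
\end{equation}
Thus $[c,g]\in Z$, which shows that $P/Z$ is $p$-central.

Now put $a=x^{q/p}$ and $b=y^{q/p}$. Since $x^q,y^q\in Z$, the induction hypothesis for $P/Z$, with $q/p$ in place of $q$, gives $(xy)^{q/p}\in abZ$. Since $b^p\in Z$, we have $[b,a]\in Z$ by \eqref{eq:comm}. As $p$ is odd, \eqref{eq:class2} yields
\begin{equation}
\label{eq:last}
(xy)^q=(ab)^p=a^pb^p[b,a]^{p(p-1)/2}=x^qy^q,
\end{equation}
as required.
\end{proof}

\section{Transfer and $p$-nilpotency}
\label{s:transfer}

\subsection{The transfer of the power map}
\label{ss:transfer}
We write out the transfer, so that none of its theory has to be quoted.

\begin{proof}[Proof of Theorem B]
The set $Z=\{\,z\in G\mid z^p=1\,\}$ is a central subgroup of $G$. By Lemma~\ref{lemma:power}, $h\mapsto h^q$ is a homomorphism from $P$ to $Z$.

Choose a set $T$ of representatives for the right cosets of $P$ in $G$. For $t\in T$ and $g\in G$ write $tg=h(t,g)\,t_g$ with $h(t,g)\in P$ and $t_g\in T$. Then $t\mapsto t_g$ is a permutation of $T$, and $h(t,gg')=h(t,g)\,h(t_g,g')$. Since $Z$ is abelian, it follows that
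\begin{equation}
\label{eq:v}
v(g)=\prod_{t\in T}h(t,g)^q
\end{equation}
defines a homomorphism $v\colon G\to Z$.

Fix $g\in G$, and consider a cycle of length $n$ of the associated permutation of $T$, starting at $t$. The product of the elements $h(s,g)$, as $s$ runs through this cycle in order, telescopes to $tg^nt^{-1}$. So the cycle contributes $(tg^nt^{-1})^q=tg^{nq}t^{-1}$ to \eqref{eq:v}. This element lies in $Z$, so it is central and equals its conjugate $g^{nq}$. The cycle lengths add up to $m$, and therefore $v(g)=g^{qm}$.

Finally, $P$ contains an element $x$ of order $pq$, and $x^{qm}\neq 1$ because $p\nmid m$.
\end{proof}

\subsection{Groups of arbitrary height}
\label{ss:height}
The height drops to $1$ on passing to the subgroup generated by the $p'$-elements.

\begin{proof}[Proof of Theorem A]
Let $G$ be a finite $p$-central group of height $k$, and let $N$ be the subgroup generated by its $p'$-elements. Then $N$ is normal and $G/N$ is a $p$-group, so it suffices to show that $p\nmid|N|$.

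Let $g\in G$ be a $p'$-element. The group $H=\zeta_k(G)\langle g\rangle$ is nilpotent, because $\zeta_k(G)\leq\zeta_k(H)$ and $H/\zeta_k(G)$ is cyclic. All elements of order $p$ of $G$ lie in $H$, and hence they commute with $g$. Consequently $N$ is $p$-central.

Being generated by $p'$-elements, $N$ has no non-trivial homomorphism to a $p$-group. By Theorem~B, $p$ does not divide $|N|$.
\end{proof}

\subsection{Coprime automorphisms and the prime $2$}
\label{ss:compl}
The proof of Theorem~A is complete. We add two by-products, beginning with the classical result on which the proofs in \cite{GS} and \cite{Gue} depend.

\begin{cor}
\label{cor:aut}
Let $P$ be a finite $p$-group, $p$ odd, and let $\alpha$ be an automorphism of $P$ of order prime to $p$ which fixes all elements of order $p$. Then $\alpha=1$.
\end{cor}

\begin{proof}
In $G=P\rtimes\langle\alpha\rangle$ let $C$ be the centralizer of the set of all elements of order $p$. Then $C$ is a $p$-central normal subgroup containing $\alpha$. By Theorem~A, the $p'$-elements of $C$ form a subgroup $K$, and $K$ is normal in $G$. Hence $[P,\alpha]\leq P\cap K=1$.
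\end{proof}

\begin{rem}
\label{rem:two}
It was shown in \cite{GS} that Theorem~A holds for $p=2$ if $\zeta_k(G)$ contains all elements of order $2$ or $4$. Our argument gives this too. Replace ``$p$-central'' throughout by the condition that all elements of order $2$ or $4$ are central. The proof of Lemma~\ref{lemma:power} then needs two changes.

First, $P/Z$ has to inherit the new condition, so let $c,g\in P$ with $c^8=1$. Then $c^2$ is central. Induction in $M$ with $q=4$ gives $[c,g]^4=c^{-4}(c^4)^g=1$, so $[c,g]$ is central. Hence $[c,g]^2=[c^2,g]=1$, that is, $[c,g]\in Z$. Second, in \eqref{eq:last} one has $b^4=1$, and therefore $[b,a]=1$.

The arguments of \S\ref{ss:transfer} and \S\ref{ss:height} now apply, with the elements of order $4$ treated in \S\ref{ss:height} along with those of order $2$.
\end{rem}

\end{document}
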